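# Resolution and Overfitting in the Nested Stochastic Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nested stochastic block model is a widely used Bayesian method for finding an unknown number of communities in a network. It was designed to resolve up to $N/\log N$ communities among $N$ vertices without reporting spurious ones. We examine both properties in the planted partition model with $K$ communities, in a regime where exact recovery is possible. The first property holds: for all $K\le N/\log N$ tending to infinity, the fitted groups are asymptotically pure. The second fails. If $K=N^\gamma$ with $1/3<\gamma<4/5$, the posterior cuts the communities into pieces of vanishing relative size, and its classification error tends to one. The exponent $4/5$ is sharp for the posterior on unlabelled hierarchies. The minimum description length estimator is also inconsistent, in a narrower range. We show that optional stopping, combined with a mild penalty, restores consistency up to $K=N/\log N$.

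## 1. Introduction

Bayesian block models are a standard tool for community detection, largely because they select the number of communities automatically. Their frequentist theory covers little of the range in which that number is large.

A known obstacle in this range is the *resolution limit*. Modularity maximization merges small communities [7], and block models with a flat prior find at most about $\sqrt N$ groups in a sparse graph on $N$ vertices [12]. Peixoto [13, 14] proposed to model the matrix of edge counts between groups by a second block model, and so on recursively. This *nested* model is distributed in the graph-tool library. It is argued in [13] that it raises the limit to order $N/\log N$ while remaining protected against overfitting. The order $N/\log N$ is obtained there by evaluating the description length along regular hierarchies, for a graph whose communities are essentially isolated. Whether the procedure actually recovers a large number of planted communities has, to our knowledge, remained open.

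We answer this question in the negative. The nested prior does prevent merging, up to $N/\log N$ communities. However, over a polynomial range of $K$, it shatters the communities instead. We locate the upper end of that range and give a modification that is consistent throughout.

Earlier consistency results concern non-hierarchical priors. These include [8, 16] for a fixed number of communities, and [9], which allows $K\lesssim\sqrt N$ under a diagonally dominant prior. The closest work is by Papamichalis and Ruane [11]. They prove a resolution limit of order $\sqrt{N/\log N}$ for flat conjugate priors, show that certain degree priors favour splitting a community by degree, and examine the nested prior numerically. For known $K$, exact recovery with many communities is studied in [2]. The inconsistency found here is related in spirit to those in [3, 4], where very large models win because they imitate pure noise well.

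We work with the planted partition multigraph. Let $\mathcal Z$ be the set of unlabelled partitions of $[N]$ into $K$ *communities* of size $n=N/K$. For $z\in\mathcal Z$, let $z_i$ be the community of $i$. One observes $E=Nd/2$ independent edges $X=(X_1,\dots,X_E)$ with law
$$
p_z(i,j)=\frac{\mu+(1-\mu)K\,\mathbb 1\{z_i=z_j\}}{N^2},\qquad (i,j)\in[N]^2. \tag{1}
$$
The integer $d$ is the mean degree, and the mixing parameter $\mu\in(0,1)$ is fixed. The procedures below ignore the order and orientation of the edges. To avoid rounding, $N$ and $K$ are powers of two. Throughout, $N\to\infty$ and
$$
K\to\infty,\qquad K\le N/\log N,\qquad \log N\ll d\le N^{1/5}. \tag{2}
$$
Under (2), maximum likelihood over $\mathcal Z$ recovers $z$ exactly (Lemma 7). The failures below are therefore not caused by a weak signal.

Section 2 describes the nested model and rewrites it as a Pólya tree. Section 3 states the main results, Section 4 gives the modified prior, and Section 5 is a short discussion. Theorem 1 is proved in Section 6 and the other results in Section 7. Section 8 collects two elementary lemmata.

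*Notation.* We write $[N]=\{1,\dots,N\}$, and $a\ll b$ for $a/b\to0$. Probability and expectation under (1) are $P_z$ and $\mathbb E_z$. Unless called universal, constants may depend on $\mu$ and on parameters declared fixed.

## 2. Hierarchies and Pólya Trees

### 2.1. The prior on hierarchies

We use the non-degree-corrected model of [14]. A *hierarchy* $H$ is a sequence of surjections $b^l:[B_{l-1}]\to[B_l]$, $1\le l\le L$, where $B_0=N$ and $L$ is the first index with $B_L=1$. With $n^l_r=|(b^l)^{-1}(r)|$, its prior probability is
$$
\pi(H)=\prod_{l=1}^L\frac{\prod_r n^l_r!}{B_{l-1}!}\binom{B_{l-1}-1}{B_l-1}^{-1}\frac1{B_{l-1}}. \tag{3}
$$
Composing the first $l$ maps partitions $[N]$ into $B_l$ *level-$l$ groups*. The level-one groups are the estimated communities. We call them simply *groups* and write $B=B_1$.

### 2.2. The marginal likelihood

Two level-$l$ groups $g,g'$, possibly equal, define a *cell* $(g\times g')\cup(g'\times g)\subset[N]^2$. The cells of all levels form a tree whose root is $[N]^2$ and whose leaves are the level-one cells. Let $M_v$ be the number of children of a cell $v$, and $e_v$ the number of edges in it.

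The nested model draws the counts in the children of $v$ uniformly among the $\binom{e_v+M_v-1}{e_v}$ possibilities. It then places the edges uniformly inside the leaves. If the edges are listed in random order, their law is
$$
m_H(X)=\prod_{v\text{ internal}}q_v\prod_{c\text{ leaf}}|c|^{-e_c},\qquad
q_v=\frac{(M_v-1)!\,\prod_{u\text{ child of }v}e_u!}{(e_v+M_v-1)!}. \tag{4}
$$

Each $q_v$ is a Dirichlet integral. Let $\Pi_H$ be the law of the random probability measure $\theta$ on $[N]^2$ that splits the mass of each internal cell by an independent $\mathrm{Dirichlet}(1,\dots,1)$ vector and is uniform inside each leaf. This is a Pólya tree [10], and
$$
m_H(X)=\int\prod_{t=1}^E\theta(X_t)\,d\Pi_H(\theta).
$$

### 2.3. Posteriors and losses

The posterior probability of $H$ is proportional to $w(H)\pi(H)m_H(X)$. The choice $w=1$ gives the *labelled posterior*. The choice $w=1/\prod_lB_l!$ counts each sequence of set partitions once and gives the *unlabelled posterior*. The minimum description length (MDL) estimator is any maximizer of $\pi(H)m_H(X)$. Statements about a posterior draw $H$ refer to the joint law of $(X,H)$.

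Assign to each group a community with which it has the largest intersection, called its *plurality community*. We use three summaries of $H$:

- $s(H)$ is the number of vertices outside the plurality community of their group. It measures merging.
- $\lambda_x(H)$ is the fraction of vertices in groups of size at least $x$. It measures splitting.
- $\mathrm{err}(H)$ is the smallest fraction of vertices whose removal makes the partitions into groups and into communities coincide.

For every $\rho>0$,
$$
B\ge K-\frac sn,\qquad 1-\lambda_{\rho n}-\rho\ \le\ \mathrm{err}\ \le\ \frac{B-K}{K}+\frac{2s}{N}. \tag{5}
$$
Indeed, at least $K-s/n$ communities are the plurality of some group, so at most $B-K+s/n$ are the plurality of several. Removing the latter communities and the $s$ misplaced vertices gives the upper bound on err. For the lower bound, note that at most $K$ groups survive the removal.

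We call a procedure *consistent* if $B/K\to1$ and $\mathrm{err}\to0$ in probability.

## 3. Inference with the Nested Block Model

### 3.1. The posterior shatters communities

Our main result is the following.

**Theorem 1.** *Assume (2), $d=N^{o(1)}$ and $K=N^{\gamma+o(1)}$ with $1/3<\gamma<4/5$. Let $H$ be drawn from the labelled or the unlabelled posterior. For every fixed $\rho>0$,*
$$
\lambda_{\rho n}(H)\to0\quad\text{in probability}. \tag{6}
$$
*Consequently $B/K\to\infty$ and $\mathrm{err}(H)\to1$ in probability. If $\gamma<3/5$, then (6) also holds with $\rho=N^{-a}$ for every fixed $a<(3-5\gamma)/8$.*

The exponents have an informal explanation. Under the prior, edge counts between groups are roughly geometric, whereas counts between true communities are roughly Poisson. At a level with $b$ groups, this mismatch costs about $\min(b^2,E^2/b^2)$ in log-likelihood. A hierarchy can jump over the worst scale $b=\sqrt E$, but a jump from $b$ to $G$ groups costs about $b^2/G$ to describe the edges inside communities. The best compromise costs $\min(K^2,E^{4/5})$. Cutting communities into random pieces averages several geometric variables, which brings the counts closer to Poisson and lowers the cost.

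The next result shows that the hierarchy is responsible. For $1/3<\gamma<1/2$, the nested posterior overestimates $K$ by a power of $N$, while the flat one does not.

**Proposition 1.** *Assume (2) and $K=N^{\gamma+o(1)}$ with $0<\gamma<1/2$. If either posterior is restricted to flat hierarchies, $L=2$, then $B\le K\log^2N$ with probability tending to one.*

### 3.2. Absence of a resolution limit

**Theorem 2.** *Assume (2).*

1. *For both posteriors and for the MDL estimator, $s(H)/N=O_P(\log d/d)$. In particular $B\ge(1-o_P(1))K$.*
2. *If $d=N^{o(1)}$ and $K=N^{\gamma+o(1)}$ with $\gamma>4/5$, then $B=O_P(K)$ for the unlabelled posterior and for the MDL estimator.*
3. *If $d=N^{o(1)}$ and $K=N^{1-o(1)}$, the unlabelled posterior is consistent.*

Parts 1 and 3 confirm the order $N/\log N$ announced in [13]. Since $\lambda_{\rho n}\ge1-\rho B/K$, part 2 shows that the exponent $4/5$ in Theorem 1 cannot be increased for the unlabelled posterior.

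### 3.3. Inconsistency of minimum description length

Maximizing is more conservative than sampling, because it must pay for one particular way of cutting the communities. It still fails in a window around $K=\sqrt E$.

**Theorem 3.** *Assume (2) and $\sqrt{N\log d}\ll K\ll d\sqrt N$. The MDL estimator satisfies (6) for every fixed $\rho>0$. Hence $B/K\to\infty$ and $\mathrm{err}\to1$ in probability.*

## 4. A Consistent Prior with Optional Stopping

The prior $\Pi_H$ has no cheap way to declare a cell homogeneous. The optional Pólya tree of Wong and Ma [17] provides one. Descend from the root, and *stop* each internal cell reached with probability $1/2$. A stopped cell spreads its mass uniformly over its vertex pairs. Other cells split their mass as before.

**Theorem 4.** *Assume (2). Replace $\Pi_H$ by this stopped prior and take $w(H)=\exp(-B\log^2N)$. The resulting posterior is consistent.*

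This prior uses no knowledge of $K$ or $\mu$ and does not impose assortative structure. The penalty alone would not suffice: the proof of Theorem 1 is unchanged if $w$ is multiplied by $\exp(-B\log^2N)$.

## 5. Discussion

The nested prior removes the resolution limit, but its uniform distributions on edge counts create a different inconsistency. A large number of small fitted groups is thus not in itself evidence of fine structure.

Our results are asymptotic and concern the exact posterior and the exact maximizer. We have not treated degree correction, unequal community sizes or bounded mean degree. For the unmodified posterior with $\gamma\le1/3$ or $4/5\le\gamma<1$, we do not decide consistency.

## 6. Proof of Theorem 1

We first reduce the problem to the construction of tests (Section 6.1). We then bound the evidence from below using split communities (Section 6.2). Finally, we prove an anti-concentration inequality for Pólya trees (Section 6.3) and use it to exclude all hierarchies with large groups (Section 6.4).

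For a set $\mathcal B$ of hierarchies, put
$$
J(H)=|\mathcal Z|\,\pi(H)\frac{m_H(X)}{P_z(X)},\qquad U(\mathcal B)=\sum_{H\in\mathcal B}w(H)J(H).
$$
Let $U$ be the sum over all hierarchies, so that the posterior probability of $\mathcal B$ is $U(\mathcal B)/U$.

The $l$th factor of (3) is at least $B_l^{-B_{l-1}}B_{l-1}^{-B_l}$, and $|\mathcal Z|=N!/(n!^KK!)\ge K^NN^{-3K}$. Hence
$$
|\mathcal Z|\,\pi(H)\ge (K/B)^N\,N^{-3K-2\sum_{l\ge1}B_l}. \tag{7}
$$

### 6.1. Reduction to tests

Split $X$ into halves $X',X''$, and let $\hat z$ maximize the likelihood of $X'$ over $\mathcal Z$. By Lemma 7, $P_z(\hat z\ne z)\to0$.

A *test* $\varphi_z(X'')\in[0,1]$ is a probability of accepting $z$. A family of tests is *valid* if $\min_z\mathbb E_z\varphi_z\to1$. We write $\mathbb E_\theta$ when the edges are i.i.d. from $\theta$, and $\mathbb E_H$ when in addition $\theta\sim\Pi_H$. The next lemma is a symmetrized form of Schwartz's argument [15].

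**Lemma 1.** *Let the sets $\mathcal B_z$ be equivariant under permutations of the vertices, with $w\le\bar w$ on $\mathcal B_z$. Suppose that a valid family satisfies*
$$
\mathbb E_H\big[\mathbb 1\{H\in\mathcal B_{\hat z}\}\,\varphi_{\hat z}\big]\le\beta\quad\text{for every }H. \tag{8}
$$
*Then $U(\mathcal B_z)=O_P(\beta\bar w)$.*

*Proof.* The average over $z$ of $\mathbb E_z[\mathbb 1\{\hat z=z\}\varphi_zU(\mathcal B_z)]$ equals
$$
\sum_Hw(H)\pi(H)\,\mathbb E_H\big[\mathbb 1\{H\in\mathcal B_{\hat z}\}\varphi_{\hat z}\big]\le\beta\bar w.
$$
The law of $U(\mathcal B_z)$ under $P_z$ does not depend on $z$. By Markov's inequality, $P_z(U(\mathcal B_z)>x\beta\bar w)\le1/x+o(1)$. ∎

**Lemma 2.** *There is a valid family with $\mathbb E_\theta\varphi_z\le e^{-cd\,s(H)}$ for every $H$ and every $\theta$ that is uniform inside the leaves of $H$.*

*Proof.* Let $e(i,k)$ count the edges of $X''$ with first endpoint $i$ and second endpoint in community $k$. Put $a=(1-\mu)d/8$. Accept if, for all $i$, one has $e(i,z_i)\ge a$ and $e(i,k)\le a/4$ for $k\ne z_i$. Under $P_z$ these counts have means at least $2a$ and $o(a)$ respectively. Chernoff's bound and (2) give validity.

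In each group, take a maximal matching of vertices from different communities. The unmatched vertices of a group lie in one community, so there are at least $s(H)/2$ matched pairs $(i,i')$. Condition on all second endpoints, and on the first endpoints up to exchange within matched pairs. Under $\theta$, the variables $e(i',z_i)$ are then independent $\mathrm{Bin}(T,1/2)$, where $T=e(i,z_i)+e(i',z_i)$ is fixed by the conditioning. Acceptance requires $T\ge a$ and $e(i',z_i)\le T/4$. This has probability at most $e^{-a/8}$ for each pair. ∎

**Lemma 3.** *Fix $\zeta>0$, and let $\mathcal F_z$ be a family of $e^{O(N\log N)}$ subsets of $[N]^2$. There is a valid family with $\mathbb E_\theta\varphi_z\le e^{-\zeta^2E/4}$ unless*
$$
\theta(F)\ge p_z(F)-\zeta\quad\text{for all }F\in\mathcal F_z. \tag{9}
$$

*Proof.* Accept if every $F\in\mathcal F_z$ has frequency at least $p_z(F)-\zeta/2$ in $X''$. Apply Hoeffding's inequality and $N\log N\ll E$. ∎

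### 6.2. Evidence for split communities

**Proposition 2.** *Let $d=N^{o(1)}$ and $j\ge1$. Let $R,Q,G\ge2$ be powers of two with $Q\ge R$ and $K_*:=K/Q^{j-1}\ge G$. Suppose that, for a fixed $c>0$,*
$$
R\ge N^c,\qquad K_*R\ge N^{1/2+c},\qquad KR^2\le N.
$$
*Then $\log U\ge-O_P(N^{o(1)}\Delta)$, where*
$$
\Delta=G^2+\frac{(K_*R)^2}{G}+\frac{E^2}{K_*^2R^4}+\mathbb 1\{j\ge2\}\,KR^2Q.
$$

*Proof.* Note that $KR\le\Delta$.

*Step 1: the hierarchies.* Arrange the communities into nested blocks of equal size, with $K_l=K/Q^{l-1}$ blocks of order $l\le j$, then $G$ blocks of order $j+1$, and one block of order $j+2$.

Call a colouring $y\in[R]^N$ *full* if every community uses every colour. For such $y$, define $H(y)$ as follows. At a level $l\le j$, its groups are the colour classes inside the blocks of order $l$. At the last two levels, they are the blocks themselves. By (7) and $w\ge N^{-\sum_{l\ge1} B_l}$,
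$$
U\ge e^{-O(KR\log N)}\;\mathbb E_y\Big[\mathbb 1\{y\text{ full}\}\,\frac{m_{H(y)}(X)}{P_z(X)}\Big], \tag{10}
$$
where $y$ is uniform on $[R]^N$.

Let $\bar n=n/R$, so that $\bar n\ge R\ge N^c$. Let $\vartheta(v)$ be the value that $p_z(v)$ takes when all groups have size $\bar n$. If group $g$ has size $n_g$ and total degree $d_g$, then (4) gives
$$
\frac{m_{H(y)}(X)}{P_z(X)}=\Phi(y)\prod_vr_v,\qquad
\Phi(y)=\prod_g\Big(\frac{\bar n}{n_g}\Big)^{d_g},\qquad
r_v=q_v\prod_{u\text{ child of }v}\Big(\frac{\vartheta(v)}{\vartheta(u)}\Big)^{e_u}.
$$

Call a cell of level $l\ge2$ *inner* if its two groups lie in the same block of order $l$, and *outer* otherwise. The inner cells have $O(\Delta)$ children in total. By Lemma 6(a), their factors $r_v$ have product at least $e^{-O(\Delta\log N)}$.

The children of an outer cell have equal $\vartheta$-mass. For an outer cell of level $l\le j$ we have $M_v=Q^2$, and therefore
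$$
r_v\ge\prod_{i<e_v}(1+i/Q^2)^{-1}\ge\exp\Big\{-\binom{e_v}2\Big/Q^2\Big\}.
$$
These factors have product at least $e^{-Y(y)/Q^2}$, where $Y(y)$ is the sum of $\binom{e_v}{2}$ over these cells.

*Step 2: a correlation inequality.* It remains to treat the outer cells of level $j+1$. Call an edge *long* if it lies in one of them. For a long edge $t$, let $i_t$ be the number of earlier edges in the same cell of level $j+1$. Its *candidates* are the $k_t$ earlier edges that join the same two blocks of order $j$. With $M=(K_*R/G)^2$, the product of the remaining factors is
$$
\mathcal R(y)=\prod_{t\text{ long}}\frac{1+\#\{\text{candidates of }t\text{ whose endpoint colours match those of }t\}}{1+i_t/M}.
$$

We expand the numerator as in the random-cluster representation [6]. A term is a set $\omega$ of *links*, in which each long edge points to at most one of its candidates. Each link imposes two equalities between vertex colours, one in each of the two blocks. These equalities divide the vertices into *clusters*. They all hold with probability at least $R^{-2|\omega|}$, and given that they hold, the clusters have independent uniform colours. So for every $f\ge0$,
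$$
\mathbb E_y[f\,\mathcal R]\ge\Psi\;\mathbb E^*f,\qquad \Psi=\prod_{t\text{ long}}\frac{1+k_t/R^2}{1+i_t/M}. \tag{11}
$$
Under $\mathbb P^*$, each long edge independently picks each candidate with probability $1/(R^2+k_t)$, and otherwise picks none. The clusters then receive independent uniform colours.

Under $P_z$, the edges in an outer cell of level $j+1$ are uniform over $m=(K_*/G)^2$ pairs of blocks. The factor $\Psi$ is the likelihood ratio of Pólya urns on these pairs, started with $R^2$ balls of each type. There are at most $G^2/2$ such cells, each of probability at most $2/G^2$. By Lemma 6(b),
$$
\mathbb E_z[-\log\Psi]\le\frac{G^2}2\cdot\frac{4E^2}{G^4}\cdot\frac1{2mR^4}=\frac{E^2}{K_*^2R^4}.
$$
Lemma 6(c) gives $\log\Psi\ge-O_P(\Delta)$.

*Step 3: clusters are small.* By Chernoff's bound, with $P_z$-probability tending to one, all degrees are at most $2d$ and any two distinct blocks of order $j$ are joined by at most $4E/K_*^2+3\log N$ edges. Fix such an $X$.

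The equalities that links could impose form a multigraph on $[N]$. Its edge multiplicities are at most $4d^2$, and its degrees are at most
$$
d_*=2d\,(4E/K_*^2+3\log N)=o(R^2).
$$
A tree in this multigraph stays in one block of order $j$, so its edges come from distinct links. A tree with $k$ edges is thus present with probability at most $R^{-2k}$. At most $(4d_*)^k$ such trees contain a given vertex.

It follows that, with $\mathbb P^*$-probability $1-o(1)$, all clusters have at most $\ell=\lceil\log N\rceil$ vertices. Summing over paths also gives, for $i\ne i'$,
$$
\mathbb P^*(i,i'\text{ in one cluster})\le\sum_{k\ge1}4d^2d_*^{k-1}R^{-2k}\le 8d^2/R^2. \tag{12}
$$

*Step 4: the factors $\Phi$ and $Y$.* Condition on clusters of size at most $\ell$. Each community meets at least $n/\ell$ clusters, so $y$ fails to be full with probability at most $KRe^{-\bar n/\ell}=o(1)$.

Let $\bar d_g$ be the total degree of the community containing $g$, divided by $R$. Since $n_g-\bar n$ sums to zero in each community,
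$$
-\log\Phi\le\frac1{\bar n}\sum_gd_g(n_g-\bar n)\le\frac1{\bar n}\Big(\sum_g(d_g-\bar d_g)^2\Big)^{1/2}\Big(\sum_g(n_g-\bar n)^2\Big)^{1/2}.
$$
The two sums of squares have expectations at most $4d^2\ell N$ and $\ell N$. So the right side is at most $8d\ell KR$ with probability at least $3/4$.

Now remove the conditioning, and consider two edges joining the same two distinct blocks of order $l\le j$. If their four endpoints are distinct, (12) shows that they share a level-$l$ cell with $\mathbb P^*$-probability at most $R^{-2}+48d^2R^{-2}$. Under $P_z$, the expected number of pairs of edges joining the same two distinct blocks is at most $E^2/K_l^2$. The expected number that also share a vertex is at most $2E^2/(NK_l)\le2E^2/(K_lR)^2$.

Summing over $l$ gives $\mathbb E^*Y=O_P\big(d^2E^2/(K_*R)^2\big)$. As $Q\ge R$, we get $\mathbb E^*Y/Q^2=O_P(d^2\Delta)$. Also $Y\le4\mathbb E^*Y$ with $\mathbb P^*$-probability at least $3/4$. Altogether,
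$$
\mathbb E^*\big[\mathbb 1\{y\text{ full}\}\,\Phi\,e^{-Y/Q^2}\big]\ge\tfrac14\exp\{-8d\ell KR-O_P(d^2\Delta)\}.
$$
Combining this with (10) and (11) proves the proposition. ∎

### 6.3. Anti-concentration of Pólya trees

Fix $H$. For a function $\tau$ that is constant on leaves, define the tilted measure $T_\tau\theta\propto e^\tau\theta$. Put $Z_v(\tau)=\theta(v)^{-1}\int_ve^\tau d\theta$, and let $Z(\tau)$ be its value at the root.

On the simplex of leaf masses, the measure $d\sigma=d\theta/\prod_c\theta(c)$ is Lebesgue measure in log-ratio coordinates. It is therefore invariant under tilts. The map from splitting proportions to leaf masses has Jacobian $\prod_v\theta(v)^{M_v-1}$, the product being over internal cells. So, given $h\ge0$ edges with leaf counts $e_c$, the $\sigma$-density of $\theta$ is
$$
f(\theta)\propto\prod_c\theta(c)^{1+e_c}\prod_v\theta(v)^{-(M_v-1)}.
$$
Since $\sum_v(M_v-1)$ is the number of leaves minus one,
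$$
\frac{f(T_\tau\theta)}{f(\theta)}=\exp\Big\{\sum_c(1+e_c)\tau_c\Big\}\,Z(\tau)^{-h-1}\prod_vZ_v(\tau)^{-(M_v-1)}. \tag{13}
$$

For a family $\mathcal S$ of disjoint cells, define
$$
W_{\mathcal S}(\theta)=\sum_{u\in\mathcal S}\ \sum_{v\text{ strict ancestor of }u}(M_v-1)\frac{\theta(u)}{\theta(v)}.
$$

**Lemma 4.** *One has $\int e^{W_{\mathcal S}/2}d\Pi_H\le2^{|\mathcal S|}$. For $D\ge1$, with $\Pi_H$-probability at least $1-e^{-D}$,*
$$
W_{\mathcal S}\le10\,(|\mathcal S|+D)\log N\quad\text{for all }\mathcal S. \tag{14}
$$

*Proof.* In (13), take $h=0$ and $\tau=-\log2$ on $\bigcup\mathcal S$, with $\tau=0$ elsewhere. The leaves and internal cells in the subtree of a member of $\mathcal S$ together contribute a factor $1/2$. A strict ancestor $v$ has $Z_v=1-x_v/2$, where $x_v=\theta(v\cap\bigcup\mathcal S)/\theta(v)$. The ratio (13) is thus at least $2^{-|\mathcal S|}e^{W_{\mathcal S}/2}$. Its $\Pi_H$-integral is one, by invariance of $\sigma$.

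The quantity $W_{\mathcal S}$ depends on the members of $\mathcal S$ only as sets, and there are fewer than $2N^2$ distinct such sets. So (14) fails with probability at most $\sum_{k\ge1}(4N^2)^kN^{-5(k+D)}\le e^{-D}$. ∎

We use the following result of Diakonikolas, Gouleakis, Peebles and Price [5].

> *There is a universal $C$ with the following property. For any law $q$ on $k$ points and any $\eta,\delta\in(0,1/2)$, there is a randomized test of $q$ against all laws at total variation distance at least $\eta$ from $q$, with both error probabilities at most $\delta$, that uses at most $C\eta^{-2}\big(\sqrt{k\log(1/\delta)}+\log(1/\delta)\big)$ samples.*

The next lemma holds whatever the shape of the hierarchy. Deriving anti-concentration from inexpensive perturbations is a known principle; see [1]. Here we use exponentially many perturbations at once.

**Lemma 5.** *There is a universal $c>0$ such that the following holds. Let $C_1,\dots,C_m$ be disjoint subsets of $[N]^2$, with $m\le M$ and $p_z(C_i)\le2/M$. Let $0<\kappa<1$ and $W\ge M$, and suppose that*
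$$
\Lambda:=c\,\kappa^{10}M\Big(\frac E{W+E}\Big)^2\ge1.
$$
*There is a test $\varphi$, depending only on these data, with $\mathbb E_z(1-\varphi)\le e^{-\Lambda}$ and the following property. For all $H$, $X'$ and $\mathcal S$, and all disjoint sets $V_1,\dots,V_m$ that are unions of members of $\mathcal S$,*
$$
\int\mathbb 1\Big\{\sum_i\theta(V_i\cap C_i)\ge\kappa,\ W_{\mathcal S}(\theta)\le W\Big\}\,\mathbb E_\theta\varphi\;d\Pi_H(\theta\mid X')\le2e^{-\Lambda}.
$$

*Proof.* Put $c_0=10^{-6}$, $\varepsilon^2=c_0\kappa^3M/(2W+2E)$ and $\eta=\kappa\varepsilon/32$. Write $\|\theta-p_z\|_C=\sum_i|\theta(C_i)-p_z(C_i)|$.

Apply the result of [5] to the sets $C_i$ and the complement of their union. For small $c$, this gives a test against $\|\theta-p_z\|_C>\eta$ with both errors at most $e^{-\Lambda}$. It remains to prove that
$$
A=\Big\{\theta:\ \sum_i\theta(V_i\cap C_i)\ge\kappa,\ W_{\mathcal S}(\theta)\le W,\ \|\theta-p_z\|_C\le\eta\Big\}
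$$
has $\Pi_H(A\mid X')\le e^{-c_0\kappa^3M/2}$. For small $c$, the condition $\Lambda\ge1$ implies $\kappa^2M\ge128$.

Let $\xi$ be uniform on $\{-1,1\}^m$, and set $\tau_\xi=\varepsilon\sum_i\xi_i\mathbb 1_{V_i}$.

*The tilts cost little.* If $v$ is not a strict ancestor of a member of $\mathcal S$, then $\tau_\xi$ is constant on $v$ and $Z_v(\tau_\xi)Z_v(-\tau_\xi)=1$. Otherwise, with $x_v$ as in Lemma 4,
$$
\sqrt{Z_v(\tau_\xi)Z_v(-\tau_\xi)}\le1+x_v(\cosh\varepsilon-1)\le e^{\varepsilon^2x_v}.
$$
Apply (13) with $h=E/2$ to $\tau_\xi$ and $-\tau_\xi$, and bound the arithmetic mean of the two ratios by their geometric mean. Integrating over $A$ gives
$$
\mathbb E_\xi\,\Pi_H(T_{\tau_\xi}A\mid X')\ge e^{-\varepsilon^2(W+E)}\,\Pi_H(A\mid X'). \tag{15}
$$

*The tilted sets overlap little.* Fix $\theta$ and put $\theta^\xi=T_{-\tau_\xi}\theta$. We claim that
$$
\mathbb P_\xi(\theta^\xi\in A)\le e^{-c_0\kappa^3M}. \tag{16}
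$$
We may assume that one of these measures, say $\theta^\circ$, lies in $A$. Let $I=\{i:\theta^\circ(V_i)\le8/(\kappa M)\}$. At most $\kappa M/8$ indices lie outside $I$, so $\sum_{i\notin I}\theta^\circ(C_i)\le\kappa/4+\eta\le\kappa/2$. Every $\theta^\xi$ is within a factor $e^{4\varepsilon}\le2$ of $\theta^\circ$. Hence, for all $\xi$,
$$
\sum_{i\in I}\big[\theta^\xi(V_i\cap C_i)-\theta^\xi(V_i)\theta^\xi(C_i)\big]\ge\frac\kappa4-\frac{16}{\kappa M}\ge\frac\kappa8. \tag{17}
$$

Flipping $\xi_i$ changes $\theta^\xi$ by
$$
\frac{x}{1+x\theta^\xi(V_i)}\,\big[\theta^\xi(V_i\cap\cdot)-\theta^\xi(V_i)\theta^\xi(\cdot)\big],\qquad x=e^{\pm2\varepsilon}-1,
$$
and the prefactor has modulus between $\varepsilon$ and $3\varepsilon$.

Condition on the signs outside $I$. For $i\in I$, the mean of $|\theta^\xi(C_i)-p_z(C_i)|$ is at least half the mean absolute change of $\theta^\xi(C_i)$ under this flip. By (17), the mean of $\|\theta^\xi-p_z\|_C$ is at least $\varepsilon\kappa/16=2\eta$.

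A flip of $\xi_i$ changes $\|\theta^\xi-p_z\|_C$ by at most $12\varepsilon\theta^\circ(V_i)$. The squares of these bounds sum over $I$ to at most $1152\varepsilon^2/(\kappa M)$. McDiarmid's inequality now gives (16).

By Fubini's theorem, the left side of (15) is at most $e^{-c_0\kappa^3M}$. The choice of $\varepsilon$ completes the proof. ∎

### 6.4. Posterior probability of large groups

Fix $\delta\in(0,1)$ and a size threshold $x$, and suppose that $\lambda_x(H)\ge\delta$. Call a group *good* if it has at least $x$ vertices and at least half of them lie in its plurality community. The vertices in that community form its *core*.

If $s(H)>\delta N/6$, the test of Lemma 2 accepts with probability at most $e^{-cE}$. Otherwise,
$$
\text{the cores contain at least }\delta N-3s(H)\ge\delta N/2\text{ vertices}. \tag{18}
$$
In the next two proofs, $\varphi_z$ is the product of the tests of Lemmas 2 and 3 and of the tests indicated from Lemma 5. When checking (8), we may thus assume (9) and (18) for $z=\hat z$, at an additive cost $2e^{-cE}$. Objects built from $H$ and $\hat z$ are fixed given $X'$, as Lemma 5 requires.

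**Proposition 3.** *Let $b\ge K$ be such that $\Lambda_b:=K^2E^2/(b^2+E)^2\to\infty$. Then $U(\lambda_{N/b}\ge\delta)=O_P(e^{-c\Lambda_b})$.*

*Proof.* Take $x=N/b$. Let $\mathcal S$ consist of the leaves formed by two groups of size at least $x$. Then $|\mathcal S|\le b^2$, and Lemma 4 gives $\Pi_H(W_{\mathcal S}>4b^2)\le e^{-b^2}$.

For each unordered pair $i$ of distinct communities, let $C_i$ be the set of vertex pairs joining them. Let $V_i$ be the union of the leaves formed by two good groups with these plurality communities.

Let $\mathcal F_z$ consist of the sets $\bigcup_i(V_i\cap C_i)$ obtained as $H$ varies. There is one for each partition of $[N]$. By (18), the set attached to $H$ has $p_z$-mass at least $\mu(\delta^2/4-1/K)$. Taking $\zeta=\kappa=\mu\delta^2/10$ in (9) gives $\sum_i\theta(V_i\cap C_i)\ge\kappa$.

Apply Lemma 5 with $M=K^2$ and $W=4b^2$. Its test does not depend on $H$. Since $\Lambda_b\le\min(b^2,E)$, condition (8) holds with $\beta=5e^{-c\Lambda_b}$. ∎

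When $K$ is large, the main cost arises at an intermediate level of the hierarchy. The next proof shows that no hierarchy can avoid such a level.

**Proposition 4.** *Let $K=N^{\gamma+o(1)}$ and $\gamma<a<\min(2\gamma,4/5)$. For fixed $\rho\in(0,1)$,*
$$
U(\lambda_{\rho n}\ge\delta)=O_P\big(\exp(-N^{a-o(1)})\big).
$$

*Proof.* Take $x=\rho n$. Let $D\asymp N^a$ be a power of two, and put $\bar M=D^{3/2}\log^3N$. At an additive cost $e^{-D}$ in (8), we may also assume (14).

*Step 1: anchors and scales.* For every community that is the plurality of a good group, choose one such group by a fixed rule and call it an *anchor*. By (18), there are at least $\delta K/2$ anchors.

For a group $\Gamma$ of any level, let $\nu(\Gamma)$ be the fraction of anchors it contains. For a union of cells $F$, let $\nu(F)$ be the fraction of ordered pairs of anchors $(g,g')$ with $g\times g'\subset F$. Cores have at least $\rho n/2$ vertices. So, with $c_1=\mu(1-\mu)\rho^2\delta^2/16$,
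$$
p_z(F)\ge c_1\nu(F),\qquad p_z\Big(\bigcup_{g\in\mathcal G}g\times g\Big)\ge c_1\frac{|\mathcal G|}{\#\text{anchors}} \tag{19}
$$
for every set $\mathcal G$ of anchors. Both bounds hold even when only pairs of core vertices are counted.

Take $\zeta=c_1/100$. Let $\mathcal F_z$ contain all unions of at most $N$ cells of a common hierarchy, and the sets $F_H$ of Step 3. A chain of partitions of $k$ objects is described by fewer than $k$ pairwise mergers and a mark on each, so there are $e^{O(k\log k)}$ such chains. Hence $|\mathcal F_z|=e^{O(N\log N)}$.

The *scale* of a cell $v$ with $\nu(v)>0$ is the power of two $M$ such that $1/M<\nu(v)\le2/M$. Call $v$ *big* if its scale is at most $D$. The root is big, and no leaf is big since $D\ll K^2$. Among the maximal cells that are not big, let $\mathcal V$ consist of those with scale at most $\bar M$.

*Step 2: $\nu(\bigcup\mathcal V)\ge1/2$.* We first discard two small sets of anchor pairs.

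Call a big cell $u$ *deficient* if $\theta(u)<\zeta\nu(u)$. The maximal deficient cells are disjoint, number at most $D$, and have total $\theta$-mass at most $\zeta$. By (9) and (19), their total $\nu$-mass is at most $0.02$.

Call a big cell $v$ *irregular* if $\theta(v)>\nu(v)/\zeta$, or if it contains a deficient cell of the same scale. By considering maximal cells of each kind, we see that the union of the irregular cells has $\nu$-mass at most $\zeta+0.04\le0.05$.

Call an anchor $g$ *exceptional* if it lies in a group $\Gamma$ of some level with $\theta(\Gamma\times\Gamma)>\nu(\Gamma)/\zeta$, or if
$$
\sum_{v\text{ strict ancestor of }g\times g}\frac{M_v-1}{\theta(v)}>D\log^2N.
$$
The first case concerns a fraction at most $\zeta$ of the anchors. For the second, apply (14) to the at most $K\le D$ cells $g\times g$ concerned. Their total $\theta$-mass is at most $20/\log N\le\zeta$. By (9) and (19), they concern a fraction at most $0.02$ of the anchors.

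Discard the anchor pairs that lie in an irregular cell or involve an exceptional anchor. Their $\nu$-mass is at most $0.11$. For each remaining pair, let $v$ be the last big cell on its path from the root, and let $u$ be the next cell. We count the possible cells $u$. Call a big cell *terminal* if none of its children has the same scale. The family $\mathcal S_M$ of terminal cells of scale $M$ is disjoint, so $|\mathcal S_M|\le M$.

Suppose first that $v$ has scale $M$ and is not terminal. It has a strict descendant $v^*\in\mathcal S_M$. As $v$ is not irregular, $\theta(v^*)/\theta(v)\ge\zeta^2/2$. Summing over such $v$ and using (14),
$$
\sum_v(M_v-1)\le2\zeta^{-2}\,W_{\mathcal S_M}=O(D\log N).
$$
Each such $v$ has at most $M_v-1$ children that are not big. Over all scales, this case gives $O(D\log^2N)$ cells $u$.

Suppose next that $v$ is terminal, formed by groups $\Gamma,\Gamma'$ which have $k,k'$ subgroups at the level below. The group $\Gamma$ contains an anchor that is not exceptional. If $k\ge2$, then
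$$
k^2/2\le M_{\Gamma\times\Gamma}-1\le\theta(\Gamma\times\Gamma)\,D\log^2N\le\zeta^{-1}\nu(\Gamma)\,D\log^2N.
$$
The resulting bound on $k^2$ also holds for $k=1$, since $\nu(\Gamma)\ge1/K\ge1/D$. The same applies to $k'$. Therefore $M_v\le kk'=O(\sqrt{\nu(v)}\,D\log^2N)$. Summing over $\mathcal S_M$ and over the scales $M\le D$ gives $O(D^{3/2}\log^2N)$ cells $u$.

A cell $u\notin\mathcal V$ has $\nu(u)\le2/\bar M$. All such $u$ together have $\nu$-mass $O(1/\log N)$, which proves the claim.

*Step 3: testing at an intermediate scale.* For $v\in\mathcal V$, let $C(v)$ be the set of vertex pairs joining two distinct communities whose anchors $g,g'$ satisfy $g\times g'\subset v$. These sets are disjoint, and $p_z(C(v))\le\nu(v)$.

Put $F_H=\bigcup_{v\in\mathcal V}(v\cap C(v))$. By Step 2 and (19), $p_z(F_H)\ge c_1(1/2-o(1))$. By (9), $\theta(F_H)\ge c_1/4$. Let $\mathcal V_M$ be the family of members of $\mathcal V$ with scale $M$. For some $M\in(D,\bar M]$,
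$$
\sum_{v\in\mathcal V_M}\theta(v\cap C(v))\ge\kappa:=\frac{c_1}{8\log_2N}.
$$
Moreover $|\mathcal V_M|\le M$, and $W_{\mathcal V_M}\le W:=20M\log N$ by (14). Apply Lemma 5 at each scale, with $\mathcal S=\mathcal V_M$. Since $D\le E^{4/5}$, its exponent satisfies
$$
\Lambda\ge N^{-o(1)}\min(M,E^2/M)\ge N^{a-o(1)}.
$$

These tests depend on $H$. Given $z$, however, the family $\{C(v):v\in\mathcal V_M\}$ is determined by $M$, the set of communities with an anchor, and the chain of partitions that $H$ induces on their anchors. There are only $e^{O(K\log N)}$ possibilities. As $a>\gamma$, the product of all the corresponding tests is valid.

Summing the bound of Lemma 5 over the $O(\log N)$ scales gives (8) with $\beta=\exp(-N^{a-o(1)})$. ∎

### 6.5. End of the proof

We choose the parameters of Proposition 2, rounding $R,Q,G$ to powers of two.

If $1/3<\gamma<3/5$, take
$$
j=1,\qquad R=Q=N^{(3-5\gamma)/8},\qquad G=N^{(1+\gamma)/4}.
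$$
The hypotheses hold, because $\gamma>1/3$ gives $G\le K$ and $3(1+\gamma)/8>1/2$, while $KR^2=N^{(3-\gamma)/4+o(1)}$. We obtain $\Delta=N^{(1+\gamma)/2+o(1)}$.

If $3/5\le\gamma<4/5$, put $r=(4/5-\gamma)/5$ and $x=\gamma-3/5+3r/2$. Take
$$
j-1=\lfloor x/r\rfloor,\qquad R=N^r,\qquad Q=N^{x/(j-1)},\qquad G=N^{2/5-r/3}.
$$
Then $r\le x/(j-1)\le2r$ and $K_*=N^{3/5-3r/2+o(1)}$. The hypotheses hold since $r\le1/25$. The four terms of $\Delta$ have exponents at most $4/5-2r/3$, $4/5-2r/3$, $4/5-r$ and $\gamma+4r=4/5-r$.

In both cases the exponent of $\Delta$ is smaller than $\min(2\gamma,4/5)$. Choose $a<\min(2\gamma,4/5)$ larger than both that exponent and $\gamma$. Propositions 2 and 4 give $U(\lambda_{\rho n}\ge\delta)/U\to0$ in probability for every $\delta>0$, which is (6). The consequences follow from (5) and $B\ge(1-\lambda_{\rho n})K/\rho$.

For the last assertion, by monotonicity we may take $a$ close to $(3-5\gamma)/8$, so that $b=KN^a$ satisfies $b^2\ge E$. Then $\Lambda_b=N^{2-2\gamma-4a+o(1)}$, and this exponent exceeds $(1+\gamma)/2$. Propositions 2 and 3 conclude the proof. ∎

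## 7. Remaining Proofs

### 7.1. Regular hierarchies

Call $H$ *regular* if the groups at each level have equal sizes, the level-one groups refine $z$, the level-two groups are unions of communities, and $B_1>B_2>\dots>B_L$. The sequence $(B_1,\dots,B_L)$ is its *shape*.

Factor $m_H/P_z=\prod_vr_v$ as in Section 6.2. At level $l+1$, there are $B_{l+1}$ cells of the form $g\times g$. Each has probability at most $1/B_{l+1}$ and at most $(B_l/B_{l+1})^2$ children. Each of the other cells has probability at most $2/B_{l+1}^2$ and exactly $(B_l/B_{l+1})^2$ equally likely children. Lemma 6(a) with Jensen's inequality, and Lemma 6(b), give
$$
\mathbb E_z\log\frac{P_z(X)}{m_H(X)}\le\mathcal K(H):=\sum_{l=1}^{L-1}\frac{B_l^2}{B_{l+1}}\log\Big(1+\frac E{B_{l+1}}\Big)+\sum_{l=1}^{L-2}\frac{E^2}{B_l^2}. \tag{20}
$$
By (7) and Lemma 6(c),
$$
\log J(H)\ge-O_P\big(N\log(B/K)+B\log N+\mathcal K(H)\big). \tag{21}
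$$

A hierarchy has $\prod_lB_l!$ relabellings, all with the same $J$. So for both choices of $w$, one has $U\ge J(H)$ for every $H$. Likewise, if the MDL estimator belongs to a label-invariant set $\mathcal B$, then $U(\mathcal B)\ge J(H)$ for every $H$. To exclude $\mathcal B$, for a posterior and for the MDL estimator, it therefore suffices to find a regular $H$ with $U(\mathcal B)/J(H)$ small.

### 7.2. Proof of Theorem 2

*Part 1.* Take powers of two $B_*\asymp d\sqrt N$ and $G\asymp B_*^{2/3}=O(N^{7/15})$. Use a regular hierarchy of shape

- $(K,1)$ if $K\le\sqrt{N/\log N}$;
- $(B_*,G,1)$ if $\sqrt{N/\log N}<K\le B_*$;
- $(K,K/2,\dots,B_*,G,1)$ if $K>B_*$.

In each case, (2) and (21) give $\log J\ge-O_P(N\log d)$. Lemmas 1 and 2 give $U(s\ge s_0)=O_P(e^{-cds_0})$. Take for $s_0$ a large multiple of $N\log d/d$, and use (5).

*Part 2.* Use the third shape, now with $B_*\asymp E^{3/5}$ and $G\asymp E^{2/5}$. Then $\log J\ge-O_P((K+E^{4/5})\log N)=-O_P(K\log N)$. For the unlabelled weights, Lemma 1 with $\varphi_z=1$ gives
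$$
U(B\ge b)=O_P(1/b!). \tag{22}
$$
Take for $b$ a large multiple of $K$.

*Part 3.* Since $nd=N^{o(1)}$, there is a power of two $Q\to\infty$ with $Q\log(Qnd)=o(\log N)$. Consider all regular hierarchies of shape $(K,K/Q,K/(2Q),\dots,B_*,G,1)$, with $B_*$ and $G$ as in part 2. Summing (3) over them cancels the multinomial factors and gives
$$
|\mathcal Z|\sum w(H)\pi(H)\ge\frac{(en)^{-K}N^{-1-2\sum_{l\ge2}B_l}}{K!}=\frac{e^{-o(K\log N)}}{K!}.
$$
Each of them has $\mathcal K(H)=o(K\log N)$. By convexity, (20) also holds for the average of their laws $m_H$. Hence $U\ge e^{-o_P(K\log N)}/K!$.

By (22), $U(B\ge(1+\epsilon)K)=O_P(K^{-\epsilon K}/K!)$ for fixed $\epsilon>0$. So $B\le(1+o_P(1))K$. Part 1 and (5) give consistency. ∎

### 7.3. Proof of Theorem 3

Use the shape $(B_*,G,1)$ from part 1 above, and put $R=B_*/K$. Then $R\to\infty$, $R\le d$ for large $N$, and $\log J\ge-O_P(N\log R)$ by (21). For $\rho<1$, apply Proposition 3 with $b=K/\rho$. Its exponent satisfies
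$$
\Lambda_b\asymp\min(K^2,E^2/K^2)\asymp\min(K^2,NR^2)\gg N\log R.
$$
Hence $U(\lambda_{\rho n}\ge\delta)/J\to0$ in probability. ∎

### 7.4. Proof of Proposition 1

The shape $(K,1)$ has $\log J\ge-O_P(K^2\log N)$. Put $D=K^2\log^{3/2}N\ll E$, and use the tests of Lemmas 2 and 3. At a cost $3e^{-D}$ in (8), we may assume $s(H)\le N/8$, (9) with $\zeta=(1-\mu)/8$, and (14). By Lemma 1, it suffices to show that these conditions force $B\le K\log^2N$ for a flat $H$.

At least $K/2$ communities are the plurality of at most $2B/K$ groups. Let $\mathcal S$ consist of the leaves whose two groups share such a plurality community, and let $\mathcal F_z$ consist of the sets $\bigcup\mathcal S$ as $H$ varies. Then
$$
|\mathcal S|\le\frac{2B^2}K,\qquad p_z\big(\textstyle\bigcup\mathcal S\big)\ge(1-\mu)\Big(\dfrac12-\dfrac{2s}N\Big)\ge2\zeta.
$$
The only internal cell is the root, so (9) and (14) give
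$$
\zeta\,(B^2/2-1)\le W_{\mathcal S}\le10\,(2B^2/K+D)\log N.
$$
As $K\gg\log N$, this implies $B^2=O(K^2\log^{5/2}N)$. ∎

### 7.5. Proof of Theorem 4

Lemmas 1 and 2 apply to the stopped prior, since it is permutation equivariant and its draws are uniform inside the leaves.

Take a regular $H$ of shape $(K,K/2,\dots,1)$. It has $K-1$ internal cells of the form $g\times g$, each with three children. With probability at least $4^{-K}$, none of these cells is stopped and each of their off-diagonal children is stopped or is a leaf. The law $p_z$ is uniform on each resulting final cell. By Lemma 6(a), $m_H/P_z\ge4^{-K}(E+1)^{-2K}$. Together with (7), this gives
$$
U\ge\exp\{-K\log^2N-CK\log N\}.
$$

By Lemma 1, $U(B\ge b)=O_P(e^{-b\log^2N})$, so $B\le K+O_P(K/\log N)$. By Lemmas 1 and 2, $s=O_P(K\log^2N/d)$, which is $o_P(N)$ under (2). Now apply (5). ∎

## 8. Basic Lemmata

**Lemma 6.**

*(a) For every probability vector $(\vartheta_u)$ on the children of $v$, $q_v\ge(e_v+1)^{-(M_v-1)}\prod_u\vartheta_u^{e_u}$.*

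*(b) Let $P$ be the law of $e$ independent uniform draws from $m$ types. Let $P'$ be the law of $e$ draws from a Pólya urn started with $a$ balls of each type. Then $\mathbb E_P\log(P/P')\le e(e-1)/(2ma^2)$.*

*(c) If $V>0$ and $\mathbb EV\le1$, then $\mathbb E(\log V)_-\le1+\mathbb E(-\log V)$.*

*Proof.* (a) The inverse of $q_v$ is the product of $\binom{e_v+M_v-1}{M_v-1}\le(e_v+1)^{M_v-1}$ and a multinomial coefficient. The latter is at most $\prod_u\vartheta_u^{-e_u}$.

(b) After $i$ draws, the ratio of the predictive probabilities under $P'$ and $P$ is $V=(a+k)/(a+i/m)$, where $k\sim\mathrm{Bin}(i,1/m)$ under $P$. We have $\mathbb EV=1$ and
$$
-\log V\le(1-V)+\frac{(1-V)^2}V\le(1-V)+\frac{(k-i/m)^2}{a^2}.
$$
So $\mathbb E(-\log V)\le i/(ma^2)$. Sum over $i<e$.

(c) Use $(\log V)_+\le V$. ∎

**Lemma 7.** *Under (2), $P_z(\hat z\ne z)\to0$, uniformly in $z$.*

*Proof.* Let $z'\in\mathcal Z$ differ from $z$. Call a vertex *stable* if its classes in $z$ and $z'$ share more than $n/2$ vertices. The two partitions coincide on the stable vertices, so the number $k$ of unstable vertices is positive. The partition $z'$ is determined by listing the unstable vertices and, for each, a representative of its $z'$-class, chosen stable when possible. So at most $N^{2k}$ partitions have a given $k$.

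At least $kn/2$ ordered pairs lie in one class of $z$ but not of $z'$, and equally many do the reverse. On each of these pairs, $(\sqrt{p_z}-\sqrt{p_{z'}})^2\ge(1-\mu)^2K/(4N^2)$. The probability that $z'$ has likelihood at least that of $z$ is therefore at most
$$
\Big(\sum_{i,j}\sqrt{p_z(i,j)\,p_{z'}(i,j)}\Big)^{E/2}\le\exp\{-(1-\mu)^2dk/32\}.
$$
Since $d\gg\log N$, the sum over $z'$ tends to zero. ∎
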